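\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\av}[1]{\left| #1 \right|}

\title{Poles of Int\'egrale Tritronqu\'ee and Anharmonic Oscillators.
A short proof of the asymptotic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masoero's localization theorem places exactly one pole of the int\'egrale tritronqu\'ee
near every large solution of the Bohr-Sommerfeld-Boutroux system with a given ratio of periods.
We give a short proof. Existence comes from an invariant disc for a Riccati equation,
an identity between Wronskians and Brouwer's theorem. Uniqueness comes from the Laurent
series at the pole. The argument also reaches both limiting exponents of the original statement.
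\end{abstract}

\section{Statement of Main Result}

The int\'egrale tritronqu\'ee is the solution of the first Painlev\'e equation (P-I)
\begin{equation*}
y''=6y^2-z
\end{equation*}
singled out by the condition $y\sim-\sqrt{z/6}$ as $z\to\infty$ in $\av{\arg z}<\frac{4\pi}{5}$.
In \cite{M1} Masoero identified its poles with the values of $a$ for which, for some $b$,
the cubic oscillator
\begin{equation}\label{eq:osc}
\psi''(\lambda)=V(\lambda;a,b)\,\psi(\lambda)\;,\qquad V(\lambda;a,b)=4\lambda^3-2a\lambda-28b\;,
\end{equation}
solves two eigenvalue problems at once. Their WKB approximation is the
Bohr-Sommerfeld-Boutroux (B-S-B) system. It asks that the Stokes graph of $V$ be of type ``320''
(see Figure \ref{fig} and Section \ref{sec:wkb}) and that, for some positive integers $n,m$,
\begin{equation}\label{eq:bsb}
\oint_{c_{-1}}\sqrt{V}\,d\lambda=i\pi(2n-1)\;,\qquad
\oint_{c_{1}}\sqrt{V}\,d\lambda=i\pi(2m-1)\;.
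\end{equation}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\coordinate (O) at (-0.5,0);
\coordinate (U) at (0.4,1.1);
\coordinate (D) at (0.4,-1.1);
\draw[dotted] (0,0) circle (2.7);
\draw[thick] (180:2.7)--(O)--(U)--(36:2.7) (U)--(108:2.7);
\draw[thick] (O)--(D)--(-36:2.7) (D)--(-108:2.7);
\fill (O) circle (1.8pt) (U) circle (1.8pt) (D) circle (1.8pt);
\draw[dashed,rotate around={50.7:(-0.05,0.55)}] (-0.05,0.55) ellipse (1.25 and 0.55);
\node at (-0.62,0.22) {\small $\lambda_0$};
\node at (0.56,0.88) {\small $\lambda_1$};
\node at (0.72,-0.9) {\small $\lambda_{-1}$};
\node at (0.72,0.15) {\small $c_1$};
\node at (0:1.9) {$\Sigma_0$};
\node at (72:2.25) {$\Sigma_1$};
\node at (144:1.95) {$\Sigma_2$};
\node at (-144:1.95) {$\Sigma_{-2}$};
\node at (-72:2.15) {$\Sigma_{-1}$};
\end{tikzpicture}
\end{center}
\caption{The graph ``320'', its five sectors and the loop $c_1$. The loop $c_{-1}$ surrounds
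the line from $\lambda_0$ to $\lambda_{-1}$ in the same way.}
\label{fig}
\end{figure}

\begin{Def}[\cite{M2}]
A solution of the B-S-B system is {\rm primitive} if $2n-1$ and $2m-1$ are coprime.
It is then written $(a^q,b^q)$, with $q=\frac{2n-1}{2m-1}$, and its $q$-sequence is
$$(a^q_k,b^q_k)=\big((2k+1)^{\frac45}a^q,\,(2k+1)^{\frac65}b^q\big)\;,\qquad k\in\bb{N}\;.$$
\end{Def}

We fix a primitive solution and prove the following result. Its second assertion is the main
theorem of \cite{M2}.

\begin{Thm}[Main Theorem]\label{thm:main}
There are constants $r,C>0$ such that, for all large $k$, the int\'egrale tritronqu\'ee has
exactly one pole in the disc $\av{z-a^q_k}<r(2k+1)^{-\frac15}$, and this pole is within
$C(2k+1)^{-\frac65}$ of $a^q_k$.

In particular, given $\e>0$ and $\frac15<\alpha<\frac65$, there is $K$ such that for every
$k\geq K$ the disc $\av{z-a^q_k}<\e k^{-\alpha}$ contains exactly one pole.
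\end{Thm}

The proof in \cite{M2} imports from \cite{M1} the global WKB theory of (\ref{eq:osc}),
with its admissible paths, asymptotic values and error functions. It then applies a
two-dimensional Rouch\'e theorem on shrinking polydiscs. This counts pairs $(a,b)$, so a further
argument is needed to exclude a second pole with a distant value of $b$.
For the real poles ($q=1$), asymptotic expansions were later derived from uniform Airy
approximations \cite{LLW,LJL}.

Here we work with one fixed Stokes graph and estimate each solution only in its own sector.
That estimate is a one-line differential inequality. It gives a pole by Brouwer's theorem, and
no zeros have to be counted, because the Laurent series at this pole keeps all the others away.

With \cite{M2} we share the exact criterion for poles (Theorem \ref{thm:criterion}), the idea of
rescaling and the use of Legendre's relation. Invariant discs for Riccati equations are a known
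device, see Finster and Smoller \cite{FS}. The link between cross-ratios of subdominant solutions
and periods is also well known \cite{M1,GMN}. Bridgeland and Masoero \cite{BM} treat it for
potentials with a subleading term, as in (\ref{eq:scaled}) below, when there are no finite Stokes
lines. The majorization of the Laurent series is classical.
All the estimates that we use are proved below.

\section{Tools of the Proof}

\subsection{Laurent Series at a Pole}

Solutions of P-I are meromorphic. At a pole $a$ they have an expansion
$y=\sum_{n\geq0}y_n(z-a)^{n-2}$ in which
$$y_0=1\;,\quad y_1=y_2=y_3=0\;,\quad y_4=\frac{a}{10}\;,\quad y_5=\frac16\;,$$
the coefficient $y_6$ is free, and
\begin{equation}\label{eq:rec}
(n+1)(n-6)\,y_n=6\sum_{l=4}^{n-4}y_l\,y_{n-l}\;,\qquad n\geq7\;.
\end{equation}
These relations follow by substitution in the equation; see for instance \cite{HRZ}.

\begin{Lem}\label{lem:laurent}
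Let $R=\max\{1,\av{a}^{\frac14},\av{y_6}^{\frac16}\}$. Then $a$ is the only pole of $y$ in the
disc $\av{z-a}<1/R$.
\end{Lem}

\begin{proof}
We have $\av{y_n}\leq R^n$ for $n\leq6$. The sum in (\ref{eq:rec}) has $n-7$ terms and
$6(n-7)<(n+1)(n-6)$, so the bound holds for all $n$ by induction.
Hence the series converges for $0<\av{z-a}<1/R$.
\end{proof}

\subsection{Monodromy of the Cubic Oscillator}

Let $j\in\{-2,\dots,2\}$. By Sibuya's theorem \cite[Chapter 2]{Sib}, equation (\ref{eq:osc}) has a
subdominant solution $\psi_j(\lambda;a,b)$, entire in $(\lambda,a,b)$, such that for fixed $(a,b)$
\begin{equation}\label{eq:sibuya}
\frac{\psi_j'}{\psi_j}\sim-2\lambda^{\frac32}\qquad\mbox{as }\lambda\to\infty\;,\quad
\av{\arg\lambda-\tfrac{2\pi j}{5}}\leq\tfrac{\pi}{5}\;.
\end{equation}
The branch is the one for which $\lambda^{\frac52}>0$ on the ray $\arg\lambda=\frac{2\pi j}{5}$.

The following criterion combines isomonodromy with Kapaev's description of the tritronqu\'ee
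by its Stokes multipliers \cite{Kap}. It is exact and involves no approximation in $(a,b)$.

\begin{Thm}[{\cite[Section 2.2]{M1}}]\label{thm:criterion}
Suppose that at $(a,b)$ the solution $\psi_1$ is proportional to $\psi_{-2}$, and $\psi_{-1}$ is
proportional to $\psi_{2}$. Then the int\'egrale tritronqu\'ee has a pole at $a$, with $y_6=b$.
\end{Thm}

\subsection{WKB Theory}\label{sec:wkb}

From now on $V(x)$ stands for the fixed polynomial $V(x;a^q,b^q)$. Its zeros are the turning
points, and its Stokes lines are the curves issuing from them on which
${\rm Re}\int\sqrt V\,dx$ is constant. Type ``320'' means the following.
There are three simple turning points $\lambda_0,\lambda_{\pm1}$, and a Stokes line $\ell_{\pm}$
joins $\lambda_0$ to $\lambda_{\pm1}$. The other Stokes lines go to infinity: one from $\lambda_0$
in the direction $\pi$, and two from $\lambda_{\pm1}$ in the directions $\pm\frac{\pi}{5}$ and
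$\pm\frac{3\pi}{5}$. The loop $c_{\pm1}$ closely surrounds $\ell_\pm$.

The graph cuts the plane into five sectors $\Sigma_j$, where $\Sigma_j$ contains the direction
$\frac{2\pi j}{5}$. We use the standard fact that they are half-plane domains
(\cite{Str}, \cite[Section 3.2]{M1}). That is, on $\overline{\Sigma}_j$ there is a branch $\mu_j$
of $\sqrt V$ with a primitive $S_j$ that maps $\overline{\Sigma}_j$ homeomorphically onto
$\{{\rm Re}\,S\geq0\}$, conformally in the interior. At infinity $\mu_j\sim2x^{\frac32}$ and
$S_j\sim\frac45x^{\frac52}$, with the branch of (\ref{eq:sibuya}).
On a Stokes line that separates $\Sigma_j$ from $\Sigma_l$ we have
\begin{equation}\label{eq:flip}
\mu_l=-\mu_j\;,
\end{equation}
because ${\rm Re}\,S_j$ and ${\rm Re}\,S_l$ increase towards opposite sides of the line.

\subsubsection{Scaling}

Let $N=2k+1$ and let $(s,t)$ range over the closed unit ball $B\subset\bb{C}^2$. We set
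\begin{equation}\label{eq:ab}
a=N^{\frac45}\Big(a^q+\frac sN\Big)\;,\qquad b=N^{\frac65}\Big(b^q+\frac tN\Big)\;,\qquad
\lambda=N^{\frac25}x\;,
\end{equation}
and regard the $\psi_j$ as functions of $x$. Equation (\ref{eq:osc}) becomes
\begin{equation}\label{eq:scaled}
\psi''=(N^2V+NP)\,\psi\;,\qquad P(x)=-2sx-28t\;,
\end{equation}
and (\ref{eq:sibuya}) becomes $\psi_j'/\psi_j\sim-N\mu_j$ as $x\to\infty$.
All the $O$-terms below refer to $N\to\infty$ and are uniform on $B$.
We write $f\simeq g$ for $f=g\,(1+O(1/N))$.

\subsubsection{An Invariant Disc}

\begin{Lem}\label{lem:riccati}
Let $\gamma\subset\overline{\Sigma}_j$ be compact and free of turning points.
For large $N$ the solution $\psi_j$ has no zero on $\gamma$, and uniformly on $\gamma$
$$\frac{\psi_j'}{\psi_j}=-N\mu_j-\frac{P}{2\mu_j}-\frac{V'}{4V}+O\Big(\frac1N\Big)\;.$$
\end{Lem}

\begin{proof}
We drop the index $j$, put $g=-\frac{P}{2\mu}-\frac{V'}{4V}$, and define $v$ by
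$$\psi'/\psi=-N\mu+g+\mu v\;.$$
From each $x_0\in\gamma$ we follow the path $S(x(\tau))=S(x_0)+\tau$, $\tau\geq0$, on which
$\frac{d}{d\tau}=\frac1\mu\frac{d}{dx}$. Since $\mu'+2\mu g=-P$, the Riccati equation
$(\psi'/\psi)'+(\psi'/\psi)^2=N^2V+NP$ reads
$$\frac{dv}{d\tau}=(2N+F)\,v-v^2-G\;,\qquad F=\frac PV\;,\quad G=\frac{g'+g^2}{V}\;.$$
The functions $F,G$ do not depend on $N$ and tend to $0$ at infinity, uniformly on $B$.
The union of the paths is a closed set without turning points.
So $\av F,\av G\leq M$ on it, for a constant $M>0$ independent of $(s,t)$.

Let $N>M+1$. At any point of a path where $\av v=M/N$,
$$\frac{d\av v}{d\tau}\geq\big(2N-M-\av v\big)\av v-M=\Big(N-M-\frac MN\Big)\frac MN>0\;.$$
Each path goes to infinity in the direction $\frac{2\pi j}{5}$, so $v\to0$ along it by
(\ref{eq:sibuya}). If $\av v<M/N$ failed somewhere on the path, for instance at a zero of $\psi$,
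there would be a last $\tau$ with $\av v=M/N$. There $\av v$ is strictly increasing, which is
impossible. Thus $\av v<M/N$ on $\gamma$.
\end{proof}

Let $W[f,g]=fg'-f'g$, and let $p$ be a fixed interior point of a Stokes line that separates
$\Sigma_j$ from $\Sigma_l$. Lemma \ref{lem:riccati} and (\ref{eq:flip}) give, for large $N$,
\begin{equation}\label{eq:wronskian}
W[\psi_j,\psi_l]=\psi_j\psi_l\Big(\frac{\psi_l'}{\psi_l}-\frac{\psi_j'}{\psi_j}\Big)
\simeq2N\mu_j(p)\,\psi_j(p)\,\psi_l(p)\neq0\;.
\end{equation}

\section{Proof of the main theorem}

We introduce the two linear forms
$$L_\pm(s,t)=\oint_{c_{\pm1}}\frac{P\,dx}{2\sqrt V}
=-s\oint_{c_{\pm1}}\frac{x\,dx}{\sqrt V}-14\,t\oint_{c_{\pm1}}\frac{dx}{\sqrt V}\;.$$
The loops $c_{\pm1}$ lift to a homology basis of the elliptic curve $\mu^2=V$.
By Legendre's relation \cite[\S20.411]{WW}, the periods of $dx/\mu$ and $x\,dx/\mu$ have
determinant $\pm2\pi i$. Hence $L=(L_+,L_-)$ is an invertible linear map of $\bb{C}^2$.

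\begin{Lem}\label{lem:quant}
For each sign and all large odd $N$ there is a continuous function $E_\pm=O(1/N)$ on $B$ such that
$\psi_{\pm1}$ is proportional to $\psi_{\mp2}$ wherever $L_\pm+E_\pm=0$.
\end{Lem}

\begin{proof}
The statement does not depend on the orientation of $c_{\pm1}$ or on the sign of $\sqrt V$, so we
may choose them. The Stokes graph cuts $c_{\pm1}$ into four consecutive arcs
$\gamma_1,\dots,\gamma_4$, which cross $\Sigma_0,\Sigma_{\pm1},\Sigma_{\pm2},\Sigma_{\mp2}$
in this order. The arc $\gamma_l$ runs from $p_{l-1}$ to $p_l$, and $p_4=p_0$. We set
$$(\phi_1,\phi_2,\phi_3,\phi_4)=(\psi_0,\psi_{\pm1},\psi_{\pm2},\psi_{\mp2})\;,\qquad
W_{lm}=W[\phi_l,\phi_m]\;.$$
By (\ref{eq:wronskian}), none of $W_{12},W_{23},W_{34},W_{41}$ vanishes. Neither does $W_{13}$,
since $\ell_\pm$ separates $\Sigma_0$ from $\Sigma_{\pm2}$. The Pl\"ucker identity
$W_{12}W_{34}-W_{23}W_{41}=W_{13}W_{24}$ therefore shows that $\phi_2$ is proportional to $\phi_4$
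as soon as
$$X:=\frac{W_{23}W_{41}}{W_{12}W_{34}}=1\;.$$

To compute $X$, we continue a branch $h$ of $V^{\frac14}$ along the loop from $p_0$ to $p_4$,
starting with $h^2=\mu_0$, and put $\mu=h^2$. The loop encloses two simple zeros of $V$, so
$h(p_4)=-h(p_0)$. By (\ref{eq:flip}), the branch $\mu_j$ of the sector crossed by $\gamma_l$
equals $(-1)^{l-1}\mu$ on that arc. Let $f_l=h\phi_l$ on $\gamma_l$. Since $h'/h=V'/(4V)$,
integrating Lemma \ref{lem:riccati} along $\gamma_l$ gives
$$\frac{f_l(p_l)}{f_l(p_{l-1})}\simeq e^{(-1)^lI_l}\;,\qquad
I_l=\int_{\gamma_l}\Big(N\mu+\frac{P}{2\mu}\Big)dx\;.$$
Formula (\ref{eq:wronskian}) at the points $p_1,\dots,p_4$ gives
\begin{align*}
W_{12}&\simeq2Nf_1(p_1)f_2(p_1)\;,& W_{23}&\simeq-2Nf_2(p_2)f_3(p_2)\;,\\
W_{34}&\simeq2Nf_3(p_3)f_4(p_3)\;,& W_{41}&\simeq2Nf_4(p_4)f_1(p_0)\;,
\end{align*}
where the last sign comes from $-\mu(p_0)=h(p_4)h(p_0)$. Hence
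$$X\simeq-\frac{f_1(p_0)}{f_1(p_1)}\,\frac{f_2(p_2)}{f_2(p_1)}\,
\frac{f_3(p_2)}{f_3(p_3)}\,\frac{f_4(p_4)}{f_4(p_3)}
\simeq-e^{I_1+I_2+I_3+I_4}=-e^{N\oint\mu\,dx}\,e^{L_\pm}\;.$$
As $N$ is odd, (\ref{eq:bsb}) makes $N\oint\mu\,dx$ an odd multiple of $i\pi$, so
$X\simeq e^{L_\pm}$. The Wronskians are continuous in $(s,t)$, and we can take for $E_\pm$ the
principal logarithm of $Xe^{-L_\pm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $E=(E_+,E_-)$. There is a constant $C$ such that, for large odd $N$, the
continuous map $-L^{-1}\circ E$ sends $B$ into the ball of radius $C/N<1$ about the origin.
By Brouwer's theorem it has a fixed point $(s,t)$. At this point $L+E=0$ and $\av s\leq C/N$.
By Lemma \ref{lem:quant} and Theorem \ref{thm:criterion}, the number $a$ in (\ref{eq:ab}) is a
pole of the int\'egrale tritronqu\'ee with $y_6=b$, and
$$\av{a-a^q_k}=N^{-\frac15}\av s\leq CN^{-\frac65}\;.$$

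\emph{Uniqueness.} By (\ref{eq:ab}), there is $r>0$, independent of $N$, such that
$$\max\{1,\av a^{\frac14},\av b^{\frac16}\}\leq\frac{N^{\frac15}}{2r}\;.$$
By Lemma \ref{lem:laurent}, the disc $\av{z-a}<2rN^{-\frac15}$ contains no pole other than $a$.
Once $C/N<r$, it contains the disc $\av{z-a^q_k}<rN^{-\frac15}$, which in turn contains $a$.
This proves the first assertion.

The second follows because, for $\frac15<\alpha<\frac65$ and large $k$,
$$C(2k+1)^{-\frac65}<\e k^{-\alpha}<r(2k+1)^{-\frac15}\;.\qedhere$$
\end{proof}

\end{document}
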